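\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title{Knot Probabilities in Randomly Colored Cubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A random 3-coloring of a triangulated cube of side $n$, with suitable boundary colors, produces a random knot. Even-Zohar and Hass showed that this knot is trivial with probability $\exp(-\Theta(n))$, and asked whether the decay has a limiting exponent. We prove that the exponent exists and does not depend on the knot type. There is one constant $\alpha>0$ such that every fixed knot occurs with probability $\exp(-(\alpha+o(1))n)$. The same estimate holds for the event that the genus is at most $g_n$, whenever $g_n=o(n)$. The proof rests on a finiteness theorem for completing a long tangle to an unknot.
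\end{abstract}

\maketitle

\section{Introduction}

A long random curve in space is usually knotted. Once this is known in a given model, it is natural to ask how fast the probability of the unknot decays, and how it compares with the probabilities of other knot types.

These questions have been studied most for self-avoiding polygons in $\mathbb Z^3$. There the unknot is exponentially rare and has a limiting exponent \cite{SW,P}, and every other fixed knot is exponentially rare too \cite{SSW}. The \emph{knot entropy conjecture} \cite{OTJW} predicts, among other things, that all knot types share one exponent. This is open, see for example \cite{JOT}. Beaton et al.\ \cite{B+} proved it, together with the polynomial correction, for polygons in the $2\times1$ tube, where only sums of 2-bridge knots fit.

Another source of random curves is tricolor percolation \cite{SY}. De Crouy-Chanel and Simon \cite{CS} color the vertices of a triangulated cube of side $n$ at random, with boundary conditions that force a 3-color curve between two opposite corners. This curve defines a random knot $K_n$. Even-Zohar and Hass \cite[\S5]{EH} proved that $K_n$ is trivial with probability $\exp(-\Theta(n))$. Their proof places the rate between about $3^{-125}/5$ and $3\log3$, and they asked whether a limiting exponent exists. We know of no later progress on this question.

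\medskip
In this paper we answer it, and obtain the same exponent for all knot types. Let $g$ denote the Seifert genus.

\smallskip\noindent
\textbf{Theorem~\ref{main}.} \textit{There is a constant $0<\alpha<\infty$ such that for every knot $K$, and every nonnegative sequence $g_n=o(n)$,}
$$P[K_n=K]\;=\;e^{-(\alpha+o(1))n}\qquad\text{and}\qquad P[g(K_n)\le g_n]\;=\;e^{-(\alpha+o(1))n}.$$

Concatenation alone does not give the exponent, even for the unknot. A curve that runs along the boundary gets some of its colors for free, and loses this advantage when its cube is placed inside a larger one. The curve must therefore be cut into pieces, but a piece of an unknot may well be knotted.

Section~\ref{strands} defines the model and gives the local constructions that we use. In Section~\ref{exponent}, we define $\alpha$ as a distance between two corners of the unit cube, and prove the lower bound on the probabilities. Section~\ref{tangles} is purely topological. Call a tangle \emph{long} if one of its arcs passes through sufficiently many levels in turn, and no other arc reaches these levels (Definition~\ref{long}).

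\smallskip\noindent
\textbf{Theorem~\ref{closing}.} \textit{For every long tangle $T$ there is a finite set of tangles $\mathcal U$ with the following property. Whenever a product $U^-TU^+$ is trivial, so is $U^-TU$ for some $U\in\mathcal U$.}
\smallskip

Thus an unknot can be cut off beyond a long tangle, at a cost that depends only on that tangle. In Section~\ref{genus}, we use a Seifert surface to select pieces of the random curve to which this applies, and prove the upper bound.

\section{Colored Strands}\label{strands}

Triangulate $\mathbb R^3$ by the planes on which one of $x,y,z,x-y,y-z,x-z$ is an integer, and let $\one=(1,1,1)$. This triangulation is preserved by integer translations, by $v\mapsto-v$, and by the linear maps that permute $e_1,e_2,e_3,-\one$.

We color $B_n=[0,n]^3$ as in \cite{EH}. The faces $x=0$ and $z=n$ are blue, $z=0$ and $y=n$ are green, and $y=0$ and $x=n$ are red. Where colors meet, we prefer blue to green, green to red, and red to blue. The corners $0$ and $n\one$ are green. The interior vertices get independent uniform colors.

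A tetrahedron with all three colors has exactly two 3-colored faces. Joining their centers gives a 1-manifold, oriented by the cyclic order of the colors. The boundary has only two 3-colored triangles, at $0$ and at $n\one$. The component joining them is denoted by $\gamma_n$, and $K_n$ is obtained by closing it with an unknotted arc outside the cube.

\begin{definition}
A \emph{strand} is an arc of such a 1-manifold between two triangles, together with the colors of the tetrahedra that it crosses. Its \emph{length} is the number of these tetrahedra. Its \emph{weight} is the probability that it occurs, namely $3^{-k}$ if it has $k$ vertices off the boundary.
\end{definition}

A 3-colored triangle in a horizontal plane and its translate by $\pm e_3$ or $\pm\one$ span a \emph{prism}, which is a strand of length three. By symmetry, every 3-colored triangle has prisms on both sides. As in \cite{EH}, prisms in the directions $\pm\one$ lead the two ends of $\gamma_n$ away from the boundary. The next lemma supplies all other strands that we build by hand. Its second part adapts the duplication of layers in \cite{EH}.

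\begin{lemma}\label{routing}
\textup{(a)} Let $c$ be a finite union of disjoint smooth arcs, of total length $|c|$. For large $R$, there are compatible strands of total length $O(R|c|)$ that are isotopic to $Rc$ in its $o(R)$-neighborhood. Their end triangles and colors may be prescribed, if these are within bounded distance of the ends of $Rc$, transverse to it, and consistently oriented.

\textup{(b)} Suppose that finitely many strands below a horizontal plane end in that plane. Every oriented tangle $U$ above the plane, with these lower ends and one upper end, is realized by strands whose length is bounded in terms of $U$ and the given colored triangles. This remains true next to one or two adjacent vertical faces of the cube.
\end{lemma}

\begin{proof}
(a) A generic path that visits the star of each vertex at most once defines a strand. On entering a tetrahedron, give its new vertex the color of the vertex opposite the exit face. Stars are intersections of half-spaces of the triangulation, so a path that revisits one crosses some plane twice.

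Approximate $Rc$ by a generic polygon with edges of length about $\sqrt R$ and corners near barycenters of tetrahedra. Its exterior angles tend to zero. If one of the six linear functions above reverses direction at a corner, then it has small slope on both edges, and is far from an integer at that corner. Hence no plane is crossed twice within bounded length, and we obtain strands. Start and finish each one with a prism.

It remains to correct the final colors by a cyclic shift. Let $pq$ be an edge parallel to $(1,1,0)$. Its star is a convex octahedron, and its link is a 4-cycle $rstu$. A strand from the face $prs$ to the opposite face $qtu$ may pass on either side of $pq$. The two choices use the same vertices, and give $(q,t,u)$ the colors of $(r,s,p)$ or of $(s,p,r)$. Bend each arc so that it crosses two such octahedra. All three shifts are then available.

(b) It suffices to move the given triangles far from each other and from the faces by a braid, since (a) can then undo the braid and build $U$. Extend the given colors to a rectangle, and extend it further by repeating the last column. We color successive layers above it, changing one vertex per layer.

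If columns $j$ and $j+1$ agree, overwrite column $j$ by column $j-1$, in order of increasing $y$. When $v$ is overwritten, the triangles $\{v-e_1,v,v+e_2\}$ and $\{v-e_1-e_2,v-e_1,v\}$ pass their colors to their translates by $e_1$. In both layers, the other four triangles at $v$ have a repeated color. So at most two strands move, in opposite halves of the hexagon around $v$, each passing once over the three triangles of its half. This is a braid. Repeating with decreasing $j$ duplicates any chosen column and pushes the later ones outward.

Duplicate all columns many times, and likewise all rows, always pushing away from the faces. If two faces meet, push first along the one that has the color of their common edge. Then no boundary color changes. The strands have now left the other face, so we omit it from the rectangle in the second stage.

Finally, two triangles may still share a unit square. They are exchanged, with their colors, by reflection in the vertical plane through the diagonal. Lead one upward and away from this plane along a straight segment, and the other along the mirror image.
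\end{proof}

The bounds in (a) are uniform over compact families of arcs. We next show that a curve of small genus has linear length. The first step is the exploration argument of \cite{EH}.

\begin{lemma}\label{length}
There is $c>0$ such that, for large $n$ and all $\ell\ge n$,
$$P\left[\,\mathrm{length}(\gamma_n)\ge\ell\;\text{ and }\;g(K_n)\le c\ell\,\right]\;\le\;e^{-c\ell}.$$
\end{lemma}

\begin{proof}
By Lemma~\ref{routing}, some coloring of some $B_m$ gives a trefoil. Call its translates \emph{cells}. The boundary of a cell has just two 3-colored triangles, so each cell crossed by $\gamma_n$ gives a connected summand. Genus is additive, and thus $g(K_n)$ is at least the number of disjoint cells crossed.

Follow a strand from a given triangle, revealing colors as they are needed. When it first reaches the boundary of the surrounding cube of radius $r$, everything outside that cube is unrevealed. By Lemma~\ref{routing}, there are constants $R$ and $p>0$ such that it then crosses a cell before radius $r+R$ with conditional probability at least $p$. The only exceptions are the $O(R)$ radii at which a parallel face of $B_n$ may be just ahead. So the probability of reaching radius $b$ without crossing a cell is exponentially small in $b$.

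Partition space into boxes of side $b$, and call a box bad if such a strand starts in it. These events have finite range of dependence, measured in boxes, and their probability tends to zero as $b\to\infty$. There are only exponentially many connected sets of $k$ boxes at the origin. Hence, for a large fixed $b$, the probability that one of them is at least half bad is at most $e^{-k}$. A curve of length $\ell$ meets such a set with $k=\Omega(\ell)$. Every box in it that is not bad lies near a cell crossed by $\gamma_n$, and a fixed fraction of these cells are disjoint.
\end{proof}

\section{The Exponent}\label{exponent}

The \emph{strata} of the cube are its interior, its six open faces, and its twelve open edges. The \emph{local model} of a stratum $s$ is the corresponding space, half-space or wedge, with its boundary colors. Let $V_s$ be the space of vectors parallel to $s$.

\begin{definition}
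A \emph{block} in the local model of $s$ is a strand between a colored triangle $\Delta$ and its translate by some $d\in V_s\cap\mathbb Z^3$. We require that $\Delta$ has distance at least 5 from the boundary. The strand must lie in the slab between the planes of $\Delta$ and $\Delta+d$, have no other vertices on these planes, and be unknotted in the slab. Let $Z_s(\Delta,d)$ be the total weight of these blocks. Let $\tau_s$ be the largest seminorm on $V_s$ such that, for all $\Delta$ and $d$,
$$\tau_s(d)\;\le\;-\log Z_s(\Delta,d).$$
\end{definition}

Distinct blocks with the same ends are disjoint events, so $Z_s<1$. The displacements of blocks span $V_s$ by Lemma~\ref{routing}. Thus $\tau_s$ is well defined. Explicitly, $\tau_s(v)$ is the infimum of $-\sum\lambda_i\log Z_s(\Delta_i,d_i)$ over the representations $v=\sum\lambda_id_i$, with $\lambda_i\ge0$ and linearly independent $d_i$.

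\begin{definition}
A \emph{route} is a polygonal path in $[0,1]^3$, with each segment labeled by a stratum whose closure contains it. A segment with label $s$ and displacement $v$ \emph{costs} $\tau_s(v)$. Let $u(p)$ be the infimum of the costs of routes from $0$ to $p$, and set
$$\alpha\;=\;u(\one).$$
\end{definition}

The boundary might be much cheaper than the interior, so a cheap route might cross from face to face several times. We must rule out that it needs to tie a knot.

\begin{lemma}\label{routes}
The infimum of the costs of embedded unknotted routes from $0$ to $\one$ is $\alpha$.
\end{lemma}

\begin{proof}
Call this infimum $\alpha'$. We show that every route costs at least $\alpha'$.

\emph{Symmetries.} The seminorm $\tau$ of the interior satisfies
\begin{equation}\label{sym}
\tau(x,y,z)\ge\tfrac13|x+y+z|\,\tau(\one),\qquad\tau(x,y,z)\ge\tfrac23|x|\,\tau(\one).
\end{equation}
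For the first inequality, average over permutations of the coordinates. For the second, begin by averaging with the symmetric vector $(x,x-y,x-z)$. Note that $\alpha'\le\tau(\one)$.

All faces have the same seminorm $N$, which is symmetric in its two coordinates. Hence $N(\xi,\eta)$ is nondecreasing in $|\xi+\eta|$ and in $|\xi-\eta|$. We may lower $N$ so that $N\le\tau$ on each face, because a segment in a face can be replaced by a fine zigzag that uses both labels. The six edges at $0$ and $\one$ have isomorphic local models, and a common cost $a$ per unit length. Let $b$ be the least cost among the other six edges. After renaming coordinates, it is attained on $e=\{x=1,\,z=0\}$.

\emph{Plans.} A \emph{plan} consists of $S,E\in\mathbb R$ and $W,C\in\mathbb R^2$ such that $S\le2$ and $(S,E)+W+C=(2,1)$. Its \emph{price} is
$$a|S|+b|E|+N(W)+\tau'(C),\qquad\text{where }\tau'(C)=\tau(C_1/2,\,C_2,\,C_1/2).$$
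We claim that the price is at least $\alpha'$ in each of the following three cases.

(i) $C=0$ and $0\le W_2\le2$. If $S<0$, replace $S$ by $0$ and $W_1$ by $2$, which does not raise the price. The price is then the cost of the route through
$$0,\quad(\tfrac S2,0,0),\quad(1,\tfrac{W_2}2,0),\quad(1,1-\tfrac{W_2}2,0),\quad(1,1,1-\tfrac S2),\quad\one.$$
This route lies in the boundary, so it is unknotted after erasing any loops.

(ii) $S=2$. Here $W+C=(0,\eta)$ with $\eta+E=1$. If $\eta\ne0$, one can travel along $e$ at cost $(N(W)+\tau'(C))/|\eta|$ per unit length, by repeating small multiples of the three steps
$$\tfrac12(W_1,W_2,0),\qquad(C_1/2,\,C_2,\,C_1/2),\qquad\tfrac12(0,W_2,W_1).$$
Choose the sign of the multiples so that the steps stay in the cube, and traverse the result in the required direction. It is a straight segment, or a \emph{helix} embedded in the surface of a thin triangular prism along $e$. So it adds no knotting. Now follow the three edges from $0$ to $\one$ through $e$, using the cheaper of $e$ and the helix.

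(iii) $E=0$. The vectors $(S,0),W,C$ are linearly dependent. Rescale them by nonnegative factors, keeping their sum. The price is linear in the factors, so without raising it we reach $S=2$, or one of the vectors vanishes. The cases $S=2$ and $C=0$ are treated above. If $C_1+C_2\ge3$, the price is at least $\tau(\one)$ by \eqref{sym}, so assume otherwise.

If $W=0$ then $S>0$, and we use the route through $(\frac S2,0,0)$ and $(1,1,1-\frac S2)$. If $S=0$ then $W_1+W_2>0$. Slide $W$ parallel to $(1,-1)$, and $C$ oppositely. Both terms of the price are convex, with minima at $W_1=W_2$ and at $W_1=2W_2$. So we may assume that $W_2\le W_1\le2W_2$. For $W_1<2$, use the route through $\frac12(W_1,W_2,0)$ and $\one-\frac12(0,W_2,W_1)$. These two routes are monotone in $x+z$, hence unknotted. For $W_1\ge2$, spend the part $2W/W_1$ on the two face segments from $0$ to $e$ and from $e$ to $\one$. Spend the rest of $W$, together with $C$, on a helix between them. This proves the claim.

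\emph{General routes.} Sorting the coordinates folds a route into the simplex $1\ge x\ge y\ge z\ge0$, without raising its cost. Erase its loops. Apply $(x,y,z)\mapsto(x+z,y)$ to its segments, and sum them according to four kinds of labels: edges at $0$ or $\one$, the edge $e$, faces, and the interior. This gives a plan whose price is at most the cost. Indeed, $S\le2$ because the route is embedded. If the route misses $e$, then (iii) applies.

Otherwise, let $p$ be its last point on $z=0$ up to its first visit to $x=1$. Let $q$ be its first point on $x=1$ from its last visit to $z=0$ onward. The \emph{middle} part, from $p$ to $q$, meets $e$, and increases $x+z$ by $\xi_1=(1-p_x)+q_z$. It begins with a passage through the interior that increases $x$ by $1-p_x$, and ends with another that increases $z$ by $q_z$. By \eqref{sym}, these cost at least $\frac23\xi_1\tau(\one)$ in total. The two \emph{outer} parts have total projected displacement $(\xi_0,\eta_0)$, with $0\le\eta_0\le\xi_0$. In each of them, the interior segments sum to a vector parallel to a face, so we may count them in $W$.

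Multiply the outer contributions by $\mu\ge0$, and the middle ones not labeled $e$ by $\lambda\ge0$, where $\mu\xi_0+\lambda\xi_1=2$. Choose $E$ to complete the plan. The scaled costs of these segments, plus $b|E|$, bound the price. This bound is at most the original cost at $\mu=\lambda=1$. It is nonnegative, and affine while $E$ keeps its sign. So without raising it we reach $\lambda=0$, $S=2$, $E=0$, or $\mu=0$. The first three are cases (i)--(iii). In the last, the bound is at least $\frac43\tau(\one)\ge\alpha'$.
\end{proof}

\begin{proposition}\label{lower}
Every knot $K$ satisfies $P[K_n=K]\ge e^{-(\alpha+o(1))n}$. Moreover, $\alpha>0$.
\end{proposition}

\begin{proof}
Take an unknotted route of cost less than $\alpha+\eps$. Move each segment slightly into the open stratum of its label. Replace it by a fine zigzag in independent block directions that nearly attain $\tau_s$. This zigzag is monotone in some linear function, so it adds no knotting. Shorten the segments to make them disjoint. Rejoin them, and the two corners, by smooth arcs in the open cube, and tie a small copy of $K$ in one of these arcs. The arcs can have total length less than $\eps$.

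Now scale by $n$. Along a segment $n\lambda d$, concatenate $\lfloor n\lambda\rfloor$ blocks, chosen freely from a finite family of total weight at least $Z_s(\Delta,d)^{1+\eps}$. They form an unknotted arc in a convex tube of bounded radius. Realize the connecting arcs by Lemma~\ref{routing}(a), with length $O(\eps n)$. Every choice gives $K_n=K$, and these disjoint events have total probability at least $e^{-(\alpha+O(\eps))n}$. Comparing with Lemma~\ref{length} for $\ell=n$ gives $\alpha\ge c$.
\end{proof}

\section{Closing Tangles}\label{tangles}

A \emph{tangle} is an oriented compact 1-manifold in $D^2\times[0,1]$, with its ends in the top and bottom disks. Tangles are multiplied by stacking. A tangle is \emph{trivial} if it is a single unknotted arc between the bottom and the top.

\begin{definition}\label{long}
A curve meets disjoint surfaces \emph{in turn} if its intersections with them are nonempty and lie in pairwise disjoint subarcs. A tangle with at most $w$ ends on each side is \emph{long} if $8w+50$ horizontal disks meet only one of its components, and this component joins the bottom to the top and meets them in turn.
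\end{definition}

A piece of chain stitch is an example. Depending on how it is finished off, the whole chain unravels or stays locked. The next theorem says that finitely many finishes suffice, however complicated the rest of the knot is.

\begin{theorem}\label{closing}
For every long tangle $T$ there is a finite set of tangles $\mathcal U$ with the following property. Whenever a product $U^-TU^+$ is trivial, so is $U^-TU$ for some $U\in\mathcal U$.
\end{theorem}

We prepare two lemmas. The first counts parallel arcs of intersection, in the manner of Gordon and Litherland \cite{GL}. An \emph{$r$-stack} for a knot $K\subset S^3$ is an embedded cylinder $D^2\times[0,1]$ whose \emph{wall} $\partial D^2\times[0,1]$ misses $K$, and which has $r$ horizontal disks that $K$ meets in turn.

\begin{lemma}\label{stack}
\textup{(a)} The core of the wall of a $3$-stack has linking number $\pm1$ with $K$.

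\textup{(b)} If $K$ is an unknot, the core of the wall of a $12$-stack is a meridian of $K$, and the tangle $T$ in the stack is the middle factor of a trivial product $U^-TU^+$.
\end{lemma}

\begin{proof}
(a) Let $D_1,D_2,D_3$ be the disks in order of height. Along $K$, the visits to $D_2$ are preceded by those to one of $D_1,D_3$, and followed by those to the other. So a single arc $\kappa$ of $K$ between $D_1$ and $D_3$ contains $K\cap D_2$, and it joins these two disks.

(b) Let $N$ be a thin collar outside the wall. Its exterior $V$ is a solid torus, and the given disks are meridian disks of $V$. Among all systems of twelve disjoint meridian disks met in turn, choose one with the fewest intersections with $K$. Choose also a spanning disk $Q$ for $K$ that meets $N$ in the least number $p\ge1$ of meridian disks.

By minimality, these punctured disks are incompressible in the exterior of $K\cup N$, which is irreducible by (a). They meet both boundary tori, so they are also boundary-incompressible. We may thus assume that their boundaries intersect minimally, and that all arcs and circles of intersection are essential in both surfaces.

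The arcs in $Q$ have $12p$ ends on $\partial N$, and form fewer than $3p$ parallelism classes. So three adjacent parallel arcs have an end on $\partial N$. They lie on consecutive disks $D_1,D_2,D_3$, and span a rectangle of $Q$ in the cylinder between $D_1$ and $D_3$. Suppose that their other ends are on $\partial N$ too. Then the rectangle cuts this cylinder in two, misses $K$, and separates the punctures of $D_2$. This is impossible, since $\kappa$ is connected. So the rectangle has a side along $K$, which shows that $K$ meets $D_2$ only once.

As $K$ is unknotted, it is the core of $V$. Its preimage in the universal cover $D^2\times\mathbb R$ is the axis, and the stack lifts to the region between two meridian disks. Truncating the cover far above and far below gives $U^-TU^+$.
\end{proof}

The second lemma extends the area argument of Hass, Rubinstein and Wang \cite{HRW} and Lackenby \cite{L} to manifolds with essential annuli. A related short meridian theorem appears in \cite{MSTW}. We use the following classical results. A Haken manifold whose boundary is a possibly empty union of incompressible tori is cut by a minimal system of incompressible tori into Seifert fibered pieces and finite-volume hyperbolic pieces \cite{JS,J,T}. Adjacent Seifert pieces have different fibers. An essential surface in a Seifert piece is isotopic to a vertical or a horizontal one. An incompressible surface in an $I$-bundle that misses the horizontal boundary is, up to isotopy, a union of horizontal and boundary-parallel surfaces \cite{W,Ja}.

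Let $M\subset S^3$ be a compact connected irreducible 3-manifold. Let $\partial_0M\subset\partial M$ be a disconnected incompressible surface, whose complement is a union of incompressible annuli. A surface with boundary in $\partial_0M$ is \emph{essential} if it is incompressible and has no boundary compression into $\partial_0M$. An \emph{essential bundle} is a $\pi_1$-injective $I$-bundle in $M$, over a connected surface with $\chi<0$, that meets $\partial M$ exactly in its horizontal boundary, which lies in $\partial_0M$.

\begin{lemma}\label{short}
Fix a component $S$ of $\partial_0M$ and $\theta>0$. Consider the connected essential surfaces $Q$ with at least $\theta(1+|\chi(Q)|)$ essential boundary curves on $S$.

\textup{(a)} Suppose that $\chi(S)<0$ and $S$ meets no essential bundle. Then there are a multicurve $\mathcal C$ and a finite set of curves on $S$, such that every $Q$ has a boundary curve in this set, up to Dehn twists about $\mathcal C$.

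\textup{(b)} Suppose that $S$ is a torus, and no incompressible annulus joins it to another component of $\partial_0M$. Then the surfaces $Q$ have finitely many boundary slopes on $S$.
\end{lemma}

\begin{proof}
Write $q=1+|\chi(Q)|$. Double $M$ and $Q$ along the components of $\partial_0M$ that are not tori. Decompose the doubled manifold as above, with tori that meet the doubling locus minimally. After an isotopy, the doubled surface meets each piece in an essential surface with $|\chi|\le2q$.

A fixed loop $c$ in a hyperbolic piece is homotopic there to a loop that meets this surface $O(q)$ times. To see this, straighten a one-vertex or ideal triangulation of each component, obtaining a map of area $O(q)$. By the area formula in a fixed neighborhood $c\times D^2$, some parallel copy of $c$ meets this map $O(q)$ times. A proper homotopy of an essential surface cannot bring the count below the intersection number. Essential surfaces are also homotopically boundary-incompressible. So if $c$ lies on $\partial_0M$ or on a decomposing torus, the same bound holds for its intersection number there with the boundary curves of the surface.

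(a) Let $\mathcal C$ be the intersection of $S$ with the tori. A part of $S\setminus\mathcal C$ with $\chi<0$ lies in a hyperbolic piece. Otherwise it would be horizontal in a Seifert piece, and would cut off an essential bundle. Take a finite family of curves that contains $\mathcal C$ and fills each such part. It has intersection number $O(q)$ with $\partial Q$, and so has bounded intersection number with one curve of $\partial Q\cap S$. There are finitely many such curves up to twists about $\mathcal C$.

(b) If $S$ lies in a hyperbolic piece, apply the bound to two independent curves on $S$. Otherwise it lies in a Seifert piece $Z$. By assumption, $Z$ misses the doubling locus, and its other boundary components are decomposing tori. There is at least one of these. The base orbifolds of $Z$ and of its Seifert neighbors are hyperbolic, since $M$ contains no Klein bottle. So the surface meets their fibers $O(q)$ times. On each boundary torus of $Z$ other than $S$, we thus have two independent curves that meet it $O(q)$ times.

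If the surface is vertical in $Z$, its slope on $S$ is the fiber. If it is horizontal, orient it by the fibers, which is possible as the base is orientable. Its boundary is null-homologous in $Z$, and $H_1(S;\mathbb Q)$ injects into $H_1(Z;\mathbb Q)$. Hence its class on $S$ has norm $O(q)$. This class is at least $\theta q$ times the slope, so the slope is bounded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{closing}]
If the theorem fails, we can choose pairs $U_\nu^\pm$ inductively so that $U_\nu^-TU_\mu^+$ is trivial for $\mu=\nu$ and nontrivial for $\mu<\nu$. We widen the class of such examples, and show that it has no simplest member.

An \emph{example} consists of a compact connected 3-manifold $Y$ with $\partial Y=G^-\sqcup G^+$, a proper 1-manifold $t\subset Y$, and two infinite sequences of pairs $X_\nu^\pm$ glued to $(Y,t)$ along $G^\pm$. The union $X_\nu^-\cup Y\cup X_\mu^+$ must be an unknot in $S^3$ for $\mu=\nu$, and must not be one for $\mu<\nu$. One component $\beta$ of $t$ joins $G^-$ to $G^+$.

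Surfaces are regarded as punctured by $t$, and $\|S\|$ is the sum of $\max(0,-\chi)$ over the components of $S$. A \emph{screen} is a finite union of disjoint spheres in $Y$ that meets $t\setminus\beta$ at most once. An example also carries disjoint screens $F$ and $\Sigma_i^\pm$, met in turn by $\beta$, such that:
\begin{itemize}
\item $F$ divides $Y$ into two possibly disconnected sides $Y^\pm\supset G^\pm$;
\item $\Sigma_i^\pm$ lies in $Y^\pm$, and is homologous there to $F$ modulo 2;
\item there are at least $23+4\|G^\pm\|$ screens $\Sigma_i^\pm$.
\end{itemize}
Our tangles give an example, with $Y=S^2\times[0,1]$ and $t$ the union of $T$ and a vertical closing arc. Take an example that minimizes, in lexicographic order, first $\|\partial Y\|$, then the number of components of $\partial Y$, and then the sum of $\|\cdot\|$ over the screens. We may pass to subsequences. Each modification below preserves, for every pair $\nu,\mu$, whether the union is an unknot. So the two sides play symmetric roles.

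\smallskip
\emph{Step 1: Compressions in $Y$.} The union of the screens is incompressible in $Y\setminus t$, since compressing it would give a simpler example.

Next, $Y\setminus t$ is irreducible. A reducing sphere may be taken disjoint from the screens, and its side away from $t$ contains part of $\partial Y$. Among this sphere and the spheres of $F$ inside it, take an innermost one that encloses part of $\partial Y$. This part lies in only one of $G^\pm$. So in every union the inside of the sphere is a ball missing the knot, as it is for $\mu=\nu$. Replacing it by a ball in $Y$ simplifies the example. Unpunctured spheres of the screens therefore bound balls, and we delete them. Every remaining sphere meets $\beta$.

Let $J\subset Y^+\setminus t$ be a connected submanifold that meets $G^+$ and misses the screens. We can \emph{transfer} it from $Y$ to every $X_\mu^+$, together with the components of $Y\setminus J$ that miss $\beta$. These components miss the screens and $Y^-$, so the result is an example. If $\partial Y$ were compressible in $Y\setminus t$, a compressing disk could be chosen disjoint from the screens. By irreducibility it would not compress a torus, so transferring its neighborhood would lower $\|\partial Y\|$. Hence $\partial Y$ is incompressible.

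\smallskip
\emph{Step 2: Planar surfaces.} Some sphere of $F$ has at least four punctures. Otherwise $F$ would express every union as a connected sum of pieces that occur in unknots, and all unions would be unknots. By the loop theorem, $F$ is therefore compressible in the complement of the $\nu$th unknot. Passing to a subsequence, we may assume that the compressing disks all start in the same component of $Y^+$. Let $M$ be the exterior of $t$ in this component, and let $\partial_0M=M\cap(F\cup G^+)$.

Call a curve of $\partial_0M$ \emph{null} if it is trivial there, or bounds a disk in $X_\nu^+$ that misses the knot. Consider a circle of intersection of the compressing disk with $\partial_0M$ that is innermost among those that are not null. By Dehn's lemma, the region just inside it lies in $M$. So $M$ contains a planar surface with exactly one boundary curve that is not null. Choose such a surface $Q_\nu$ with the fewest boundary curves. By Step~1 it has $b_\nu\ge1$ null curves. These are essential in $G^+$, and $|\chi(Q_\nu)|=b_\nu-1$.

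The surface $Q_\nu$ is essential, as in \cite[\S2]{L}. Indeed, if two of the three curves related by a band sum are null, so is the third. Hence any compression or boundary compression yields a component of the same kind with fewer boundary curves. Passing to a subsequence, a fixed component $S$ of $G^+$ carries a fixed positive fraction of the null curves. It is not an annulus, since a meridian of the knot is not null.

\smallskip
\emph{Step 3: Annuli.} Let $A\subset M$ be an incompressible annulus that meets $2r-1$ of the screens $\Sigma_i^+$ in core circles. We claim that $A$ contains the wall of an $r$-stack, in every union that is a knot in $S^3$. Surger the screens along disks of $A$ to remove the inessential circles of intersection. In each of the $2r-1$ screens, choose an innermost disk that misses $t\setminus\beta$. This disk meets $\beta$, since $A$ is incompressible. At least $r$ of the disks leave $A$ on the same side. Consecutive ones cobound balls with $A$ on that side, and these balls form the stack.

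It follows that no essential bundle $J$ meets $G^+$. Isotope the screens to be horizontal in $J$, and take the three annuli over the boundary of an essential pair of pants in the base. If five screens met $J$, their three cores would have odd linking numbers with the knot, by Lemma~\ref{stack}(a). But these cores bound a surface in the knot complement. So at most four screens meet $J$, and in particular $J$ misses $F$. Discard these screens and transfer $J$. This lowers $\|G^+\|$, leaves enough screens, and contradicts minimality.

Also, no incompressible annulus joins a torus of $G^+$ to another component of $G^+$. Moving a neighborhood of this annulus into the $X_\mu^+$ would turn $Y$ into a manifold homeomorphic, relative to $G^-$ and $t$, to a Dehn filling of that torus. The filling slope crosses the annulus once. The filled manifold contains the old screens, has the same $\|\partial Y\|$, and has fewer boundary components.

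\smallskip
\emph{Step 4: A common disk.} Suppose first that $\chi(S)<0$. By Lemma~\ref{short}(a), along a subsequence, a fixed essential curve $m\subset S$ becomes null after twists about $\mathcal C$ that depend on $\nu$. These twists can be performed by Dehn surgeries on a copy of $\mathcal C$ pushed into a collar of $S$ in $Y$. Remove a neighborhood of this copy from $Y$, and include the solid tori of the surgeries in $X_\nu^+$. Now $m$ itself bounds a disk in every $X_\nu^+$. Move a neighborhood of that disk into $Y$, as a 2-handle. This lowers $\|\partial Y\|$, a contradiction.

So $S$ is a torus, with a null slope $m_\nu$. If no incompressible annulus joins $S$ to $F$, then $m_\nu$ is constant along a subsequence, by Lemma~\ref{short}(b). Otherwise such an annulus meets at least 23 screens in core circles. By Step~3 and Lemma~\ref{stack}(b), its boundary $c\subset S$ is a meridian of the knot in every union that is an unknot. The framing of $c$ by $S$ is its framing by the annulus, which is zero. Thus regluing $S$ by a twist about $c$ is a twist along a disk that meets the knot once, and preserves unknots. It can be undone in the same way, so it also preserves the property of not being an unknot. The curves $c$ and $m_\nu$ have linking numbers $\pm1$ and $0$ with the knot, so they form a basis of $H_1(S)$. Suitable twists therefore make all the $m_\nu$ equal.

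In both cases the component of $X_\nu^+$ along $S$ is now one fixed solid torus. Moving it into $Y$ removes a boundary component, which is the final contradiction.
\end{proof}

\section{Knots of Small Genus}\label{genus}

We now show that a curve of small genus contains pieces that are nearly blocks, and whose total cost is nearly $\alpha n$.

\begin{definition}
A strand in $B_n$ is \emph{$(\eps,L)$-good} if its length is at most $L^2$ and the following holds for some stratum $s$. It touches only faces whose closure contains $s$, and adding at most $\eps L$ tetrahedra extends it, in the local model of $s$, to a block with $\tau_s(d)\ge(1-\eps)L$.
\end{definition}

\begin{lemma}\label{pieces}
Fix $C,\eps,L_0>0$ and $g_n=o(n)$, and let $n$ be large. If $\gamma_n$ has length at most $Cn$ and $g(K_n)\le g_n$, then for some $L_0\le L\le n$ it contains at least $(1-4\eps)\alpha n/L$ vertex-disjoint $(\eps,L)$-good strands.
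\end{lemma}

\begin{proof}
Suppose that there are counterexamples $\gamma_n$ for arbitrarily large $n$. We find one $L$ that works for infinitely many of them.

\emph{Selecting arcs.} Let $f(p)=n\,u(p/n)$. This function is uniformly Lipschitz on $B_n$, and $|f(p)-f(q)|\le\tau_s(p-q)$ on the closure of each stratum $s$. Extend it to $S^3$ so that it is monotone on the closing arc $\iota$. Take a Seifert surface of genus $g\le g_n$, and perturb $f$ slightly on it to be generic. For each of the $\alpha n+O(1)$ integers $j$ in $f(\iota)$, the level set $f=j$ in this surface contains an arc $a_j$ from $\iota$ to a point $p_j\in\gamma_n$.

Call $j$ \emph{regular} if $a_j$ and $a_{j+1}$ cut off a rectangle that contains no other $a_i$, with one side between them on $\iota$ and one side $\sigma_j$ on $\gamma_n$. At most $4g$ values are irregular. Indeed, cap the surface, and contract $\iota$ and $\gamma_n$, slightly shortened, to two vertices. If the faces of the resulting graph have $2k_i$ sides and Euler characteristics $\chi_i$, then $\sum(k_i-\chi_i)=2g$. Every face that is not a bigon contributes at least $k_i/2$.

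The arcs $\sigma_j$ have disjoint interiors. Along a run of regular values the rectangles form a disk. So their arcs $\sigma_j$, the two outer level arcs, and part of $\iota$ form an unknot.

\emph{A stationary limit.} Round each $p_j$ back to the center of a triangle. Choose $j$ uniformly, and record the strands $(\sigma_{j+i})_{i\in\mathbb Z}$, each up to translation. Their mean length is bounded, and irregular values have vanishing probability. Along a subsequence, the law converges to a stationary sequence of strands of finite mean length. They concatenate to a bi-infinite strand $\Gamma$, with marked points $q_i$.

By the ergodic theorem, almost surely the length between $q_0$ and $q_i$ is $O(|i|)$, and the $i$th strand lies within $o(|i|)$ of $q_0+iv$, for a random vector $v$. Since $f$ is Lipschitz, $|v|$ is bounded below by a positive constant. Call the largest coordinate of $v$ vertical. As length grows linearly with height, infinitely many horizontal lattice planes meet $\Gamma$ at most $w$ times, for some $w$. Choose $8w+52$ of them so far apart that $\Gamma$ meets them in turn. The outer two bound a long tangle.

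Theorem~\ref{closing} gives finite lists of closures above and below this tangle. Lemma~\ref{routing}(b) realizes them with bounded length, wherever the vertical faces are. Let $R_i$ be the least $R$ such that some long tangle of this form lies within $R$ strands and length $R$ of $q_i$, and its closures have length at most $R$. The $R_i$ are finite and identically distributed.

Fix $\delta$ much smaller than $\eps$. For a large $L\ge L_0$, the following hold with probability more than $1-\eps$:
\begin{itemize}
\item the part from $q_{-L}$ to $q_{2L}$ has length at most $L^2$;
\item in this part, the $i$th strand lies within $\delta L$ of $q_0+iv$;
\item $R_0\le\delta L$ and $R_L\le\delta L$.
\end{itemize}
The existence of such a vector and such tangles is a property of this finite part. So for large $n$ in the subsequence, it holds in $\gamma_n$, with $q_i=p_{j+i}$, for a fraction at least $1-2\eps$ of the values $j$.

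\emph{Closing the pieces.} Fix such a $j$. Let $P$ be the part of $B_n$ between the outermost planes of the two long tangles, and within horizontal distance $3\delta L$ of the line $q_0+\mathbb Rv$. On this convex cylinder, $f$ is within $O(\delta L)$ of $[j,j+L]$. Hence $P$ misses $a_{j-L}$ and $a_{j+2L}$, and is a 12-stack for the unknot given by the run from $j-L$ to $j+2L$. By Lemma~\ref{stack}(b), the tangle in $P$ is the middle factor of a trivial product. Applying Theorem~\ref{closing} at the top and then at the bottom, we may take both outer factors from our lists.

Suppose that this tangle touches a face, say $x=0$. Both $q_0-Lv$ and $q_0+2Lv$ are within $\delta L$ of the cube. So $v_x=O(\delta)$, and $q_0,q_L$ are within $O(\delta L)$ of that face. In particular the face is vertical. Since $n$ is much larger than $L^2$, the touched faces determine a stratum $s$, which is the interior if there are none.

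Realize the two closures in the local model of $s$. By Lemma~\ref{routing}(a), unknotted extensions of length $O(\delta L)$ turn the result into a block, with $d=q_L-q_0+O(\delta L)$. Then
$$L\;=\;f(q_L)-f(q_0)+O(1)\;\le\;\tau_s(d)+O(\delta L).$$
All but $O(\delta L)$ of this block is the single strand that runs through $P$, so that strand is good.

Finally, restrict $j$ to the residue class modulo $\lceil(1+\eps)L\rceil$ that has the most successful values. The corresponding strands have disjoint ranges of $f$ on their vertices, and there are at least $(1-4\eps)\alpha n/L$ of them.
\end{proof}

\begin{theorem}\label{main}
There is a constant $0<\alpha<\infty$ such that for every knot $K$, and every nonnegative sequence $g_n=o(n)$,
$$P[K_n=K]\;=\;e^{-(\alpha+o(1))n}\qquad\text{and}\qquad P[g(K_n)\le g_n]\;=\;e^{-(\alpha+o(1))n}.$$
\end{theorem}

\begin{proof}
By Proposition~\ref{lower}, it remains to bound $P[g(K_n)\le g_n]$ from above. Choose $C\ge1$ with $cC>\alpha$. By Lemma~\ref{length}, we may ignore curves longer than $Cn$.

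Consider the $(\eps,L)$-good strands that start at a given triangle. Each has weight at most $3^{\eps L}$ times that of its block. There are $L^{O(1)}$ choices for $s,\Delta,d$, and for the position of the strand in its block. Since $Z_s(\Delta,d)\le e^{-\tau_s(d)}$, their total weight is at most
$$L^{O(1)}\,3^{\eps L}\,e^{-(1-\eps)L}.$$

Let $k=\lceil(1-4\eps)\alpha n/L\rceil$, and list $k$ strands from Lemma~\ref{pieces} in their order along $\gamma_n$. The distances between successive starting triangles sum to $O(n)$. So there are at most $O(n/k)^{3k}=O(L)^{3k}$ possible lists of starting triangles. Vertex-disjoint strands occur independently. If $L_0$ is large, the probability that some such family occurs is therefore at most
$$\sum_{L=L_0}^n\left(L^{O(1)}\,3^{\eps L}\,e^{-(1-\eps)L}\right)^k\;\le\;n\,e^{-(1-3\eps)(1-4\eps)\alpha n}.$$
Letting $\eps\to0$ completes the proof.
\end{proof}

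\section{Discussion}

The proof does not give a numerical value for $\alpha$. We expect the straight diagonal to be an optimal route, so that $\alpha=\tau(\one)$, but we have not proved this.

Theorem~\ref{main} shows that $P[K_n=K]/P[K_n=\text{unknot}]=e^{o(n)}$. By analogy with \cite{OTJW,B+}, one may ask whether this ratio has order $n^k$ when $K$ has $k$ prime summands.

Theorem~\ref{closing} is independent of the random model, and may be useful for lattice polygons. However, Section~\ref{genus} discards all parts of the curve that the Seifert surface does not select. This costs nothing because our weights are probabilities. Counting polygons would require another argument at that point.

\end{document}
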